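\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Optimal Bounds on the Bisection Width and Cutwidth of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \defn{bisection} of a graph divides its vertices into two sets whose sizes differ by at most one. The \defn{bisection width} is the least number of edges that cross a bisection. A folklore conjecture asserts that every planar graph with $n$ vertices has bisection width at most $n$. Earlier partial results required the graph to have no triangles, or no separating triangles.

This paper proves the conjecture in a stronger form. The vertices of every $n$-vertex planar graph can be ordered so that \emph{each} prefix of the order is joined to the other vertices by at most $n$ edges. In other words, planar graphs have \defn{cutwidth} at most $n$. The bound is attained for every $n\ge4$, even for bisections, and the order can be computed in $O(n^2)$ time.
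\end{abstract}

\section{Introduction}

A \defn{cut} of a graph $G=(V,E)$ is the set of edges joining some $A\subseteq V$ to $V\setminus A$. We write $\cut(A)$ for the number of these edges. All graphs in this paper are simple, and $n=|V|$. The \defn{bisection width} of $G$ is the minimum of $\cut(A)$ over the sets with $|A|=\lfloor n/2\rfloor$. A \defn{layout} is a linear order of $V$, and its \defn{width} is the maximum of $\cut(A)$ over its prefixes $A$. The \defn{cutwidth} of $G$ is the least width of a layout. It is at least the bisection width.

For planar graphs of bounded degree, both quantities are $O(\sqrt n)$ by the separator theorem~\cite{LT}. Without a degree bound they can be linear in $n$. For example, take a path on $n-2$ vertices and add two adjacent vertices, each joined to the whole path. This planar graph, which we call $J_n$, has bisection width $n$. On the other hand, a cut of a planar graph is a bipartite planar graph, so it has at most $2n-4$ edges when $n\ge3$.

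A folklore conjecture (see~\cite{FXYZ,OR}) says that the correct bound on the bisection width is $n$. Fan, Xu, Yu, and Zhou~\cite{FXYZ} verified it for triangle-free planar graphs, and proved the bound $n+1$ for plane graphs without separating triangles. Olsen and Revsb{\ae}k~\cite{OR} proved the bound $n$ for $4$-connected planar graphs with an odd number of vertices.

Separating triangles are the obstacle. If the vertices inside such a triangle all go with the majority of its corners, then they add at most one cut edge apiece. But a balanced cut may have to send some of them to the other side, where they can add two edges apiece. Since the conjectured bound is exact, every such loss must be recovered elsewhere.

\subsection*{Results}

We prove the conjecture, and show that a single layout achieves the bound for all sizes of $A$ at once.

\begin{theorem}\label{thm:main}
Every planar graph with $n$ vertices has a layout of width at most $n$, and hence has bisection width at most $n$. The layout can be computed in $O(n^2)$ time.
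\end{theorem}

The graph $J_n$ shows that both bounds are best possible for every $n\ge4$. The theorem also gives balanced cuts for arbitrary vertex weights, and it determines the largest isoperimetric number of an $n$-vertex planar graph.

The proof isolates a central triangulation without separating triangles, whose faces hold the rest of the graph (Section~\ref{sec:cells}). Once the heaviest face and its corners lie in the prefix, the savings from that face pay for crossing the other faces one at a time. The difficulty is therefore in the beginning of the layout. For this part we show how to cross a triangle with little loss (Section~\ref{sec:sweep}), and we single out three candidate prefixes (Section~\ref{sec:lens}). A counting argument shows that one of the three works (Section~\ref{sec:main}). Apart from elementary facts on planar graphs, we use only the canonical ordering of Kant and He~\cite{KH}.

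\section{Cells, Canonical Orderings, and Frames}\label{sec:cells}

This section sets up the accounting used throughout. We first count cut edges inside a triangle, then recall canonical orderings, and finally choose the central triangulation.

Theorem~\ref{thm:main} is trivial for $n\le3$, and adding edges decreases no cut. We therefore assume that $G$ is a triangulation of the sphere with $n\ge4$. We call $A$ and $V\setminus A$ the two \defn{sides} of $A$, and write $A+v$ for $A\cup\{v\}$.

\subsection*{Cells}

A \defn{cell} $T$ is either of the two closed disks bounded by a $3$-cycle of $G$. The vertices of the cycle are its \defn{corners}. The other vertices in $T$ form its \defn{interior} $I(T)$, and its \defn{weight} is $w(T)=|I(T)|$. An \defn{inner edge} is an edge with an end in $I(T)$. By Euler's formula, $T$ contains $2w(T)+1$ faces of $G$ and $3w(T)$ inner edges.

For a corner $c$, let $d(T,c)$ be the number of neighbors of $c$ in $I(T)$. The \defn{slack} of $c$ is
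\[ s(T,c)=w(T)-d(T,c), \]
and $c$ is \defn{full} if its slack is zero. Since $K_{3,3}$ is not planar, at most one interior vertex is adjacent to all three corners. Hence
\begin{equation}\label{eq:slack}
q(T):=2w(T)+1-\sum_c d(T,c)\ge0
\qquad\text{and}\qquad
\sum_c s(T,c)\ge w(T)-1 .
\end{equation}

We allow each vertex one cut edge. Accordingly, the \defn{excess} $\ex_T(A)$ is the number of inner edges of $T$ cut by $A$, minus $w(T)$. The cell is \defn{split} by $A$ if its corners are not all on one side, and then the corner separated from the other two is the \defn{lone corner}. The cell is \defn{settled} if all of $I(T)$ is on the side that has at least two corners. A face of $G$ is \defn{uncut} if its three vertices are on one side.

\begin{lemma}\label{lem:cell}
Let $T$ be a cell and let $A\subseteq V$.
\begin{enumerate}
\item[(a)] If $A\subseteq I(T)$, then $\cut(A)\le2w(T)+1$.
\item[(b)] If $T$ is split and contains $u$ uncut faces, then $\ex_T(A)=w(T)-u\le w(T)$.
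\item[(c)] If $T$ is settled, then its excess is $-w(T)$ if it is not split, and $-s(T,c)$ if it has lone corner $c$.
\item[(d)] If all of $I(T)$ is on the side of the lone corner $c$, then $\ex_T(A)\le\min\{w(T),\,s(T,c)+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every face has zero or two cut edges, and every edge lies on two faces. So $\cut(A)$ equals the number of faces that are cut, which gives (a). If $T$ is split, then two of its boundary edges are cut, and the same count shows that the number of cut inner edges is $(2w(T)+1-u)-1$. This gives (b). Part (c) follows from the definitions. In (d) the cut inner edges are those at the other two corners. There are $2w(T)+1-q(T)-d(T,c)$ of them, so the excess is at most $s(T,c)+1$. It is at most $w(T)$ by (b).
\end{proof}

\subsection*{Canonical Orderings}

A triangle is \defn{separating} if both of its cells have positive weight. A triangulation with at least four vertices and no separating triangle is either $K_4$ or a $4$-connected graph with at least six vertices. We use the theorem of Kant and He in the following form.

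\begin{theorem}[Canonical Ordering~\cite{KH}]\label{thm:KH}
Let $H$ be a triangulation with $h\ge4$ vertices and no separating triangle, and let $a_1,a_2,a_3$ be the vertices of a face, in any order. They extend to an ordering $a_1,\dots,a_h$ of $V(H)$ such that, for $3\le k\le h-1$, the vertex $a_k$ has at least two earlier neighbors, its earlier neighbors are consecutive around it, and it has at least $\min\{2,h-k\}$ later neighbors.
\end{theorem}

In~\cite{KH}, the graph is $4$-connected and the outer face $a_1a_2a_h$ is prescribed. Take this to be the other face on the edge $a_1a_2$. The third vertex of the ordering is then $a_3$, because $a_1$ and $a_2$ have only two common neighbors. The case $H=K_4$ is immediate.

\begin{corollary}\label{cor:KH}
The ordering of Theorem~\ref{thm:KH} is a layout of $H$ of width at most $h$.
\end{corollary}

\begin{proof}
For $2\le k\le h-2$, the first $k$ vertices span at least $2k-3$ edges, and the others span at least $2(h-k)-3$. At most $h$ of the $3h-6$ edges remain. For $k=1$ and $k=h-1$, the size of the cut is the degree of a vertex.
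\end{proof}

\subsection*{Frames}

A \defn{frame} is a subgraph $H$ of $G$ that is a triangulation with $h\ge4$ vertices and has no separating triangle of its own. Each face of $H$ is a cell of $G$. Each vertex or edge of $G$ outside $H$ is an interior vertex or inner edge of exactly one of these cells. Thus, if $\cut_H(A)$ counts the cut edges in $H$, then
\begin{equation}\label{eq:account}
\cut(A)-n=\bigl(\cut_H(A)-h\bigr)+\sum_{T\text{ a face of }H}\ex_T(A).
\end{equation}

\begin{lemma}\label{lem:frame}
There is a frame whose faces all have weight at most $(n-3)/2$.
\end{lemma}

\begin{proof}
Among the cells of weight at most $(n-3)/2$, which include the faces of $G$, let $F$ have the largest weight. Delete $I(F)$. Then, as long as the remaining triangulation has a separating triangle, delete the interior of the cell of that triangle that does not contain $F$. At least four vertices survive each step, so we obtain a frame $H$ having $F$ as a face.

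Let $T$ be another face of $H$. The interior of the cell complementary to $T$ contains $I(F)$ and a vertex of $H$. That cell is heavier than $F$, so its weight exceeds $(n-3)/2$. Hence $w(T)<(n-3)/2$.
\end{proof}

\section{Sweeping a Cell}\label{sec:sweep}

In this section we move the interior of a split cell from one side to the other, a vertex at a time, while its corners stay fixed. By Lemma~\ref{lem:cell}(d), the excess is at most $s(T,c)+1$ once the whole interior has joined the lone corner $c$. We show that almost the same bound can be maintained along the way. Define
\[
b(T,c)=\begin{cases}
\min\{w(T),\,2\}&\text{if $c$ is the only full corner of $T$,}\\
\min\{w(T),\,s(T,c)+1\}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[Sweep]\label{lem:sweep}
For every cell $T$ and corner $c$, there is an ordering of $I(T)$ in which every prefix $P$ satisfies $\ex_T(P+c)\le b(T,c)$.
\end{lemma}

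\begin{proof}
Let $x,y$ be the other corners, and write $d=d(T,c)$ and $s=s(T,c)$. List the neighbors of $c$ in $T$ in their order around $c$ as $x=p_0,p_1,\dots,p_d,p_{d+1}=y$. The bound $w(T)$ holds for every ordering, by Lemma~\ref{lem:cell}(b).

Suppose first that $c$ and another corner, say $x$, are both full. Then $I(T)=\{p_1,\dots,p_d\}$. If $d\ge1$, the $3d$ inner edges are the edges $cp_i$ and $xp_i$ and the edges of the path $p_1\cdots p_dy$. In the ordering $p_1,\dots,p_d$, at most $d+1$ of them are cut at any time, so the excess is at most $1$, as required.

By Lemma~\ref{lem:cell}(b), all other cases follow from this claim.

\begin{quote}
\emph{There is an ordering of $I(T)$ such that, for every prefix $P$, the set $P+c$ leaves at least $d-2$ faces of $T$ uncut, and at least $d-1$ if $s\ge1$.}
\end{quote}

We prove the claim for all cells of all triangulations, by induction on the weight. It is trivial for weight zero, so let $w(T)\ge1$. Then $d\ge1$, and the face of $T$ on the edge $xy$ has its third vertex $z$ in $I(T)$. A prefix that contains all of $p_1,\dots,p_d$ needs no further argument, because the $d-1$ faces $cp_ip_{i+1}$ with $1\le i<d$ are uncut.

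\medskip\noindent\emph{Case 1: $z$ is adjacent to $c$.}
Say $z=p_m$. Then $T$ consists of the face $xzy$, a cell $T_1$ with corners $c,x,z$, and a cell $T_2$ with corners $c,z,y$. Put $d_i=d(T_i,c)$ and $s_i=s(T_i,c)$, so that $d=d_1+d_2+1$ and $s=s_1+s_2$. Exactly $2w(T_i)-d_i=d_i+2s_i$ faces of $T_i$ avoid $c$.

Let $\alpha$ be the number of faces of $T_1$ that avoid both $c$ and $x$. Let $\beta$ be the number of faces of $T_2$ that avoid both $c$ and $y$. By exchanging $x$ and $y$, we may assume that $\alpha\ge\beta$, and that $s_2\ge s_1$ if $\alpha=\beta$. Order $I(T_1)$ by induction. Continue with $p_m,p_{m+1},\dots,p_d$, and finish with the remaining vertices in any order.

While $P\subseteq I(T_1)$, the face $xzy$ and the faces of $T_2$ that avoid $c$ are uncut. The number of uncut faces is therefore at least
\[ (d_1-2)+1+(d_2+2s_2)=d-2+2s_2, \]
and at least one more if $s_1\ge1$. This suffices.

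Now let $P=I(T_1)\cup\{p_m,\dots,p_{m+j}\}$ with $0\le j\le d_2$. The $\alpha$ faces above are uncut, and so are $d_1+j$ faces at $c$. We find further uncut faces at $y$. List the neighbors of $y$ in $T_2$ other than $c$, in their order around $y$, as $z=y_0,y_1,\dots,y_g$. The faces $yy_iy_{i+1}$ are exactly the faces of $T_2$ that contain $y$ and avoid $c$, so $g=d_2+2s_2-\beta$.

Let $y_a$ be the last vertex of this list that lies in $P$. It is one of $p_m,\dots,p_{m+j}$, and the path $c\,y_a\,y$ separates $y_0,\dots,y_{a-1}$ from the vertices $p_i$ that come after $y_a$. So each of $y_0,\dots,y_a$ is either one of $p_m,\dots,p_{m+j}$ or a nonneighbor of $c$ in $I(T_2)$. Hence $a\le j+s_2$. The faces $yy_iy_{i+1}$ with $i>a$ are uncut, and there are at least $g-a-1$ of them. In total, the number of uncut faces is at least
\[
\alpha+(d_1+j)+(d_2+s_2-\beta-j-1)=d-2+(\alpha-\beta)+s_2 .
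\]
This is at least $d-2$. If $s\ge1$, then $\alpha>\beta$ or $s_2\ge1$, and it is at least $d-1$.

\medskip\noindent\emph{Case 2: $z$ is not adjacent to $c$.}
The vertices $p_0,\dots,p_{d+1}$ induce a $2$-connected outerplanar graph, drawn in the part of $T$ bounded by the cycle $p_0\cdots p_{d+1}$. Let $K$ be its inner face on the edge $xy$. The boundary of $K$ is an induced cycle $x=u_0,u_1,\dots,u_m,u_{m+1}=y$. The set $Z$ of vertices of $T$ strictly inside $K$ contains $z$. Because the cycle is induced and $Z\ne\emptyset$, each of its edges lies on a face of $T$ whose third vertex is in $Z$. These faces are distinct.

Delete $Z$ and add the edges $xu_2,\dots,xu_m$. This gives a lighter cell $T'$, still without parallel edges, with $d(T',c)=d$. Order $I(T')$ by induction, and put $Z$ last.

Let $P\subseteq I(T')$ be a prefix. If a new face $xu_iu_{i+1}$ is uncut, then $u_i,u_{i+1}\notin P$, so the face of $T$ inside $K$ on the edge $u_iu_{i+1}$ is uncut. All other faces of $T'$ are faces of $T$. In addition, $xzy$ is uncut. Thus $T$ has at least $(d-2)+1$ uncut faces.
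\end{proof}

When $T$ has lone corner $c$ and $I(T)$ is disjoint from the current set $A$, to \defn{sweep} $T$ is to add the vertices of $I(T)$ to $A$ one at a time. We use the order of Lemma~\ref{lem:sweep} if $c\in A$, and the reverse order if $c\notin A$. Complementary sets have the same excess. So in both cases the excess of $T$ is at most $b(T,c)$ throughout, including at the start and at the end.

\section{Lenses}\label{sec:lens}

In this section we define three candidate prefixes and give conditions under which a layout can pass through them.

A set $A$ is \defn{cheap} if $\cut(A)\le n$. A \defn{chain} is a sequence of cheap sets, each obtained from the previous one by adding a vertex. A set $A$ is \defn{reachable} if there is a chain from $\emptyset$ to $A$, and \defn{extendable} if there is a chain from $A$ to $V$. Any set with both properties gives a layout of width at most $n$.

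Fix a frame $H$ as in Lemma~\ref{lem:frame}. Let $F$ be a heaviest face of $H$, with weight $w_0$ and corners $v_1,v_2,v_3$. From now on, $\{i,j,l\}=\{1,2,3\}$. Let $W_i$ be the other face of $H$ on the edge $v_jv_l$, let $z_i$ be its third corner, and let $w_i=w(W_i)\le w_0$. The $i$th \defn{lens} is
\[ L_i=\{v_j,v_l\}\cup I(F)\cup I(W_i). \]

Every face of $H$ is settled for $L_i$. The lone corners of $F,W_i,W_j,W_l$ are $v_i,z_i,v_l,v_j$, respectively. We name their slacks and the sum of these slacks:
\[
f_i=s(F,v_i),\quad t_{ii}=s(W_i,z_i),\quad t_{ji}=s(W_j,v_l),\qquad
S_i=f_i+t_{1i}+t_{2i}+t_{3i}.
\]
Note that $t_{j1},t_{j2},t_{j3}$ are the slacks of the three corners of $W_j$. By (\ref{eq:account}), Corollary~\ref{cor:KH}, and Lemma~\ref{lem:cell}(c),
\begin{equation}\label{eq:lens}
\cut(L_i)\le n-S_i .
\end{equation}
More generally, let $T$ be one of the four cells, with lone corner $c$. If $A$ differs from $L_i$ only within $I(T)$, then
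\begin{equation}\label{eq:near}
\cut(A)\le n-\bigl(S_i-s(T,c)\bigr)+\ex_T(A).
\end{equation}

Two nonnegative integers describe the rest of the graph. The first is
\[ \rho=n-4-(w_0+w_1+w_2+w_3)\ge h-4. \]
The second, $r$, is $h-\cut_H(\{v_1,v_2,v_3\})$ plus the total weight of the faces of $H$ that share no corner with $F$. If $H=K_4$, then $r=1$. Otherwise $\rho\ge1$. Thus
\begin{equation}\label{eq:rho}
r+\rho\ge1 .
\end{equation}

\subsection*{Extending a Lens}

We first show that the savings from $F$ pay for the end of the layout. Let
\[ M=\{v_1,v_2,v_3\}\cup I(F)\cup I(W_1)\cup I(W_2)\cup I(W_3). \]

\begin{lemma}\label{lem:finish}
For each $j$, the set $M\setminus I(W_j)$ is extendable.
\end{lemma}

\begin{proof}
Take a canonical ordering $a_1,\dots,a_h$ of $H$ that starts with $v_1,v_2,v_3$. First add $I(W_j)$ in any order, after which all faces of $H$ are settled. Then treat $k=4,\dots,h$ in turn. Adding $a_k$ changes the majority side of a face exactly when $a_k$ is the second of its corners in the ordering. There are at most two such faces $T,T'$, because the earlier neighbors of $a_k$ are consecutive. Add $I(T)$ in any order, then $a_k$, and then $I(T')$ in any order, omitting a face that does not exist. All faces are now settled again.

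At every moment, at most one face of $H$ is unsettled. That face is split, so its excess is at most $w_0$. The excess of $F$ is $-w_0$, and no settled face has positive excess. By (\ref{eq:account}) and Corollary~\ref{cor:KH}, all these sets are cheap.
\end{proof}

\begin{lemma}\label{lem:extend}
The lens $L_i$ is extendable if, for some naming $j,l$ of the other two indices, one of the following holds:
\begin{enumerate}
\item[\textup{(E1)}] $\min\{w_j,\,t_{jj}+1\}+b(W_l,z_l)\le w_0+r$;
\item[\textup{(E2)}] $b(W_j,v_l)\le S_i-t_{ji}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (E1), add $v_i$ and then sweep $W_l$. During the sweep only $W_j$ and $W_l$ can be unsettled. By Lemmas~\ref{lem:cell}(d) and~\ref{lem:sweep}, their total excess is at most the left side of (E1). The other terms of (\ref{eq:account}) sum to at most $-w_0-r$. We obtain a chain from $L_i$ to $M\setminus I(W_j)$.

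Under (E2), sweep $W_j$. By (\ref{eq:near}), all sets in the sweep are cheap. Adding $v_i$ then gives $M\setminus I(W_l)$.

In both cases Lemma~\ref{lem:finish} completes the chain.
\end{proof}

\subsection*{Reaching a Lens}

We next build a lens from the empty set. Define its \defn{margin} as
\begin{equation}\label{eq:margin}
\gamma_i=S_i+n-2|L_i|=S_i+\rho+w_j+w_l-w_0-w_i .
\end{equation}

\begin{lemma}\label{lem:reach}
The lens $L_i$ is reachable if one of the following holds:
\begin{enumerate}
\item[\textup{(R1)}] $b(F,v_i)\le S_i-f_i$ or $b(W_i,z_i)\le S_i-t_{ii}$;
\item[\textup{(R2)}] $\gamma_i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\{T,T'\}=\{F,W_i\}$, with the naming chosen below. Let $x,y$ be the common corners, and let $c,c'$ be the third corners of $T,T'$. Put $X=I(T)$. By Lemma~\ref{lem:cell}(a), every subset of $X$ has cut at most $2w_0+1\le n-2$. In particular, $X$ is reachable.

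Under (R1), let $T'$ be a cell for which the inequality holds. By (\ref{eq:near}), sweeping $T'$ gives a chain from $X+x+y$ to $L_i$. Since $xy$ is an edge,
\[ \cut(X+x)+\cut(X+y)=\cut(X)+\cut(X+x+y)+2\le2n . \]
So one of $X+x$ and $X+y$ is cheap, and it links $X$ to $X+x+y$.

Under (R2), name the cells so that $q(T)\ge q(T')$. For each $p\in\{x,y\}$ there is a route from $X$ to $L_i$: add $p$, sweep $T'$ with lone corner $p$, and add the other common corner. Let $m_p$ be the largest cut during this sweep. It suffices to prove $m_x+m_y\le2n+1$, since then one route is a chain.

Let $N_p$ be the number of edges from $p$ to $V\setminus L_i$. Then
\[ \cut(L_i)=N_x+N_y+d(T,c)+d(T',c'). \]
During the sweep for $p$, the cut consists of these $N_p$ edges, the edge $xy$, and some inner edges of $T$ and $T'$. Summed over the two routes, the number of cut inner edges of $T$ is
\[ d(T,x)+d(T,y)+2d(T,c)=2w(T)+1-q(T)+d(T,c). \]
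For $T'$, at most one of $x,y$ can be the only full corner. So the corresponding sum is at most
\begin{align*}
2w(T')+b(T',x)+b(T',y)&\le2w(T')+s(T',x)+s(T',y)+3\\
&=2w(T')+2+q(T')+d(T',c').
\end{align*}
Adding these contributions and using $|L_i|=w(T)+w(T')+2$ and (\ref{eq:lens}), we get
\[ m_x+m_y\le\cut(L_i)+2|L_i|+1+q(T')-q(T)\le2n+1-\gamma_i\le 2n+1 . \qedhere \]
\end{proof}

\section{Layouts of Width $n$}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. If $F$ holds nearly half of the vertices, we construct the layout directly. Otherwise we show that some lens is both reachable and extendable. The algorithm is the following.

\medskip\noindent
\fbox{\begin{minipage}{0.97\linewidth}
\textsf{PlanarLayout}$(G)$
\begin{enumerate}
\item \emph{Choose a frame.} Triangulate $G$, find $H$ as in Lemma~\ref{lem:frame}, and let $F$ be a heaviest face of $H$. If $w_0=1$ and $H$ has a face of weight $0$, choose $F$ to share an edge with such a face.
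\item \emph{Handle a heavy face.} If $n\le2w_0+5$, return the layout of Lemma~\ref{lem:heavy}.
\item \emph{Choose a lens.} Otherwise find an index $i$ that satisfies (R1) or (R2), and also (E1) or (E2).
\item \emph{Join the chains.} List $L_i$ as in Lemma~\ref{lem:reach}, and then $V\setminus L_i$ as in Lemma~\ref{lem:extend}.
\end{enumerate}
\end{minipage}}
\medskip

The choice in Step~1 is possible because the dual of $H$ is connected. We first justify Step~2.

\begin{lemma}\label{lem:heavy}
If $n\le2w_0+5$, then $G$ has a layout of width at most $n$.
\end{lemma}

\begin{proof}
Let $X=I(F)$, and let $Y$ be the interior of the complementary cell. Put $a=2w_0+1$, so that $n-4\le a\le n-2$. By Lemma~\ref{lem:cell}(a), subsets of $X$ have cut at most $a$, and subsets of $Y$ have cut at most $2n-4-a\le n$.

Let $\mu_k=\cut(X+v_k)-\cut(X)$, and number the corners so that $\mu_1\le\mu_2\le\mu_3$. List $X$, then $v_1,v_2,v_3$, and then $Y$. Only the prefixes $X+v_1$ and $X+v_1+v_2$ remain to be checked. The corners span three edges, so $\mu_1+\mu_2+\mu_3=\cut(Y)-\cut(X)+6$. Therefore
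\begin{align*}
\cut(X+v_1)&=\cut(X)+\mu_1\le\frac{2\cut(X)+\cut(Y)}3+2\le\frac{2n-4+a}3+2\le n,\\
\cut(X+v_1+v_2)&=\cut(X)+\mu_1+\mu_2-2\le\frac{\cut(X)+2\cut(Y)}3+2\le\frac{4n-8-a}3+2\le n+\frac23 .
\end{align*}
Cut sizes are integers, so both prefixes are cheap.
\end{proof}

We now show that Step~3 always succeeds.

\begin{lemma}\label{lem:choice}
If $n\ge2w_0+6$, then some index satisfies \textup{(R1)} or \textup{(R2)}, and also \textup{(E1)} or \textup{(E2)}.
\end{lemma}

\begin{proof}
We begin with three observations.

First, applying (\ref{eq:slack}) to the four cells gives $S_1+S_2+S_3\ge w_0+w_1+w_2+w_3-4$. By (\ref{eq:margin}),
\[ \gamma_1+\gamma_2+\gamma_3\ge2(n-2w_0-6)+\rho\ge0 . \]
Hence \emph{some index satisfies} (R2).

Second, since $b(T,c)\le\max\{s(T,c)+1,\,2\}$, for every integer $S$,
\begin{equation}\label{eq:half}
S\ge2\ \text{ and }\ S>2s(T,c)\quad\Longrightarrow\quad b(T,c)\le S-s(T,c).
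\end{equation}

Third,
\begin{equation}\label{eq:easy}
f_i\ge1\ \text{ and }\ S_i\ge2\quad\Longrightarrow\quad i\text{ satisfies (E2)}.
\end{equation}
Indeed, name $j,l$ so that $t_{ji}\le t_{li}$. Then $S_i>2t_{ji}$, and (\ref{eq:half}) applies.

\medskip\noindent\emph{Case 1: $w_0\le1$.}
Here $2|L_i|\le4w_0+4\le n$, so every index satisfies (R2). If some $w_j$ is zero, then (E1) holds for each $i\ne j$. Otherwise $w_0=1$, and by the choice in Step~1 every face of $H$ has weight $1$. We claim that then $r\ge1$, which gives (E1) for every index. This is known if $H=K_4$. If $h\ge6$, the number of faces of $H$ with a corner in $\{v_1,v_2,v_3\}$ is $1+\cut_H(\{v_1,v_2,v_3\})\le h+1<2h-4$. So some face shares no corner with $F$, and it contributes $1$ to $r$.

\medskip\noindent\emph{Case 2: $w_0\ge2$, and every index with $f_i\ge1$ has $S_i=1$.}
By (\ref{eq:slack}), $f_1+f_2+f_3\ge w_0-1\ge1$. So we may assume that $f_1=S_1=1$, and thus $t_{11}=t_{21}=t_{31}=0$.

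Each of $W_1,W_2,W_3$ has at least two full corners. If $w_0\ge3$, this is because a second index $i$ has $f_i=S_i=1$. If $w_0=2$, it is because a triangulation with at most five vertices has at most one nonadjacent pair.

Hence, for $L_1$, the lone corner of each $W_k$ is full and is not the only full corner. Its value of $b$ is at most $1=S_1-t_{k1}$. Index $1$ therefore satisfies (R1) and (E2).

\medskip\noindent\emph{Case 3: $w_0\ge 2$, and some index, say $1$, has $f_1\ge1$ and $S_1\ge2$.}
By (\ref{eq:easy}), index $1$ satisfies (E2). So assume that it satisfies neither (R1) nor (R2). By (\ref{eq:half}), the failure of (R1) gives $S_1\le2\min\{f_1,t_{11}\}$. This forces
\[ f_1=t_{11}=:\sigma\ge1,\qquad t_{21}=t_{31}=0 . \]
In particular $b(W_1,z_1)\le\sigma+1$. The failure of (R2) now reads
\begin{equation}\label{eq:fail}
2\sigma+\rho+w_2+w_3+1\le w_0+w_1 .
\end{equation}

Assume by symmetry that $w_3\le w_2$. Then (\ref{eq:fail}) gives $2(\sigma+w_3)<2w_0$, so $w_3+\sigma+1\le w_0$. Thus index $2$ satisfies (E1) with $(j,l)=(3,1)$. If $\gamma_2\ge0$, we are done. So assume $\gamma_2\le-1$. By the first observation, index $3$ satisfies (R2), and it remains to prove (E1) or (E2) for this index.

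Suppose that $f_3\ge1$. If $t_{23}\ge1$, then $S_3\ge2$ and (\ref{eq:easy}) applies. If $t_{23}=0$, then $W_2$ has two full corners, since also $t_{21}=0$. Hence $b(W_2,v_1)\le1\le S_3-t_{23}$, which is (E2).

Suppose finally that $f_3=0$. By (\ref{eq:slack}), $f_2\ge w_0-1-\sigma$. Using (\ref{eq:margin}) and then (\ref{eq:fail}),
\begin{align*}
-1\ge\gamma_2&\ge(w_0-1-\sigma)+t_{22}+\rho+w_1+w_3-w_0-w_2\\
&\ge t_{22}+\sigma+2\rho+2w_3-w_0 .
\end{align*}
Together with (\ref{eq:rho}), this gives
\[ (t_{22}+1)+b(W_1,z_1)\le t_{22}+\sigma+2\le w_0+1-2\rho\le w_0+r . \]
So index $3$ satisfies (E1) with $(j,l)=(2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:extend}, \ref{lem:reach}, \ref{lem:heavy}, and~\ref{lem:choice}, \textsf{PlanarLayout} returns a layout of width at most $n$. Its prefix of length $\lfloor n/2\rfloor$ gives the bisection.

We now bound the running time. A planar graph has $O(n)$ triangles. They can be listed, and their cells weighed, in $O(n^2)$ time, and the frame can be found within the same bound. A canonical ordering takes linear time~\cite{KH}. Each step of the induction in Lemma~\ref{lem:sweep} takes linear time and makes one recursive call on a lighter cell, so a sweep takes $O(n^2)$ time. Only a constant number of sweeps and routes are examined.
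\end{proof}

\section{Applications and Related Work}

\subsection*{Applications of the Layout}

The layout does not depend on the sizes or weights to be balanced, so one layout serves all of the following requests.

\begin{corollary}
Let $G$ be a planar graph with $n$ vertices. For each $0\le k\le n$, some set of exactly $k$ vertices has cut at most $n$. For any nonnegative vertex weights, there is a cut with at most $n$ edges whose two sides differ in weight by at most the largest vertex weight.
\end{corollary}

\begin{proof}
Take prefixes of the layout. As the prefix grows, the difference between the weights of the sides goes from nonpositive to nonnegative, in steps of at most twice the largest weight.
\end{proof}

The \defn{isoperimetric number} of $G$ is the minimum of $\cut(A)/|A|$ over $1\le|A|\le n/2$.

\begin{corollary}
For every $n\ge4$, the maximum bisection width and the maximum cutwidth of an $n$-vertex planar graph are both $n$. The maximum isoperimetric number is $n/\lfloor n/2\rfloor$.
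\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. For all three lower bounds, it suffices to show that $\cut(A)/k\ge n/\lfloor n/2\rfloor$ in $J_n$ whenever $1\le k=|A|\le n/2$. Call the two vertices off the path the hubs.

If $A$ contains both hubs, then $\cut(A)\ge2(n-k)\ge n$. If it contains exactly one, then $n-1$ edges at the hubs are cut. This suffices for $k=1$, and for $k\ge2$ a path edge is cut as well. If $A$ contains no hub and is not the whole path, then $\cut(A)/k\ge2+1/k\ge n/\lfloor n/2\rfloor$. If $A$ is the whole path, then $n=4$ and $\cut(A)=4$.
\end{proof}

\subsection*{Related Work}

The closest results are those of Fan, Xu, Yu, and Zhou~\cite{FXYZ} and of Olsen and Revsb{\ae}k~\cite{OR}, described in the introduction. For connected triangle-free planar graphs with $n\ge3$, the bound in~\cite{FXYZ} is $n-2$. Li, Liang, Liu, and Xu~\cite{LLLX} gave further bounds for triangle-free graphs. Olsen and Revsb{\ae}k applied their bound to partition planar graphs of minimum degree at least four into two alliances.

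Another line of work bounds cuts in terms of the degrees. Planar graphs of maximum degree $\Delta$ have balanced edge separators of size $O(\sqrt{\Delta n})$~\cite{DDSV}, and their cutwidth is $O\bigl((\sum_v\deg(v)^2)^{1/2}\bigr)$~\cite{DV}. These bounds are stronger than Theorem~\ref{thm:main} when the degrees are small. For unrestricted degrees they give $O(n)$, but not the exact value. Approximating the best bisection of a given planar graph is a different problem; see Fox, Klein, and Mozes~\cite{FKM}.

Canonical orderings were introduced for graph drawing by de Fraysseix, Pach, and Pollack~\cite{FPP}. The version for $4$-connected triangulations is due to Kant and He~\cite{KH}, and Corollary~\ref{cor:KH} is a direct consequence of it. Decomposing a triangulation along its separating triangles is a standard technique, and Lemma~\ref{lem:frame} is the usual centroid argument for that decomposition.

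\end{document}
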